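\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\MHS}{\mathsf{MHS}}
\newcommand{\MHC}{\mathsf{MHC}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\CAlg}{\mathrm{CAlg}}

\title[The first obstruction to mixed Hodge formality]{Mapping cylinders and the first obstruction to mixed Hodge formality}
\author{Claude}
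\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Magalhães: a mixed Hodge diagram whose first obstruction to formality vanishes is isomorphic to its cohomology as an algebra in the derived category of mixed Hodge structures, and the converse holds if the cohomology is pure. The proof uses only the mapping cylinder of the product. It needs no bar-cobar rectification and no dg-enrichment.
\end{abstract}

\maketitle

\section{Introduction}

By work of Morgan \cite{Mor} and Navarro \cite{Nav}, the rational homotopy type of a complex algebraic variety $X$ is refined by a \textit{mixed Hodge diagram} $\Aa(X)$, a commutative algebra in the category of mixed Hodge complexes. For smooth projective $X$ the rational homotopy type is formal \cite{DGMS}. The examples of Carlson, Clemens and Morgan \cite{CCM} show that $\Aa(X)$ may nevertheless fail to be quasi-isomorphic to its cohomology. In \cite{MHF}, Magalhães measures this failure, for any mixed Hodge diagram $A$, by a sequence of obstructions, starting with a class
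\[ \theta_3 \in \mathrm{Harr}^{3,-1}_{\mathrm{DB}}(H^*(A)). \]
One may ask for less, and compare $A$ with $H^*(A)$ only in the category $\CAlg(D(\MHS))$ of commutative algebras in the derived category of mixed Hodge structures. The main theorem of \cite{Prod} answers this question. Call $H^*(A)$ \textit{pure} if each $H^n(A)$ is pure of weight $n$, as happens for smooth projective varieties.

\begin{theo}[\cite{Prod}, Theorems 1.1 and 6.2]\label{main}
Let $A$ be a mixed Hodge diagram. If $\theta_3=0$, then $A\cong H^*(A)$ in $\CAlg(D(\MHS))$. When $H^*(A)$ is pure, the two conditions are equivalent.
\end{theo}

The class $\theta_3$ is defined on a minimal $C_\infty$-model of $A$. The proof in \cite{Prod} rectifies this model to a strict algebra in complexes of mixed Hodge structures, using the bar-cobar adjunction for mixed Hodge diagrams. It obtains the tensor product of morphisms in $D(\MHS)$ by comparing two dg-enrichments, and then locates the obstruction in the twisted Hodge filtration of the cobar construction.

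We show that these steps can be dropped. The operations of arity at most two of a $C_\infty$-mixed Hodge diagram already define a product in $D(\MHS)$, through a mapping cylinder, and every $\infty$-morphism respects this product. On the minimal model, it is the cup product plus the $\Ext^1$-class of the third component of $\theta_3$. This is a first order deformation of the cup product, so it is trivial exactly when that class is a coboundary. Apart from the definition of $\theta_3$, we use only Beilinson's equivalence $D(\MHS)\simeq\Ho(\MHC)$, which is needed to state the theorem, and the classical computation of $\Ext$ groups in $\MHS$.

Several ideas come from earlier work. Ho-morphisms of diagrams and their cylinders are taken from Cirici and Guillén \cite{CG}. The description of morphisms in Proposition \ref{calculus} goes back to \cite{Bei} and \cite{CG}, and a tensor formula of the same kind is used in \cite{Prod}; we derive both directly. That a strongly homotopy associative algebra is an algebra up to homotopy goes back to Stasheff \cite{Sta}. The final coboundary argument is Gerstenhaber's \cite{Ger}. It is also used in \cite{Prod}, where the equivalence of (1) and (2) in Theorem \ref{criterion} is implicit. Our contribution is to use Proposition \ref{product} in place of rectification.

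\medskip
\noindent\textbf{Organization of the paper:} Section \ref{mhc} describes morphisms in $D(\MHS)$ by cylinders. In Section \ref{mhd} we construct the product of a $C_\infty$-mixed Hodge diagram and recall the class $\theta_3$. Theorem \ref{main} is proved in Section \ref{formality}.

\section{Mixed Hodge complexes}\label{mhc}

In this section we fix conventions and compute compositions and tensor products of morphisms between graded mixed Hodge structures in the derived category.

\subsection{The derived category}
Fix a field $\Bbbk\subset\RR$ and a length $s\geq1$. A \textit{mixed Hodge complex} $X$ is a zig-zag
\[ X_0\otimes\CC\longrightarrow X_1\longleftarrow\cdots\ X_s \]
of cochain complexes with a weight filtration $W$ and filtered quasi-isomorphisms $\varphi_u$, one for each arrow $u$. The complex $X_0$ is defined over $\Bbbk$, the others over $\CC$, and $X_s$ also has a Hodge filtration $F$. These data satisfy Beilinson's strictness and purity axioms (see \cite[Section 2]{Prod}). The cohomology is of finite type, and we take it to be bounded below so that this persists under tensor products.

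A map at a vertex is \textit{filtered} if it is defined over the field of that vertex and preserves the filtrations there. Morphisms in the category $\MHC$ of mixed Hodge complexes are families of filtered chain maps commuting with the $\varphi_u$. We leave extension of scalars implicit, and tensor products of maps obey the Koszul sign rule.

A complex of mixed Hodge structures is a mixed Hodge complex with all $\varphi_u=1$. By \cite[Theorem 3.4]{Bei} (see also \cite{CG}), this inclusion induces an equivalence from $D(\MHS)$ to the localization $\Ho(\MHC)$ at quasi-isomorphisms. The vertexwise tensor product preserves quasi-isomorphisms and the inclusion is symmetric monoidal. We therefore identify the two symmetric monoidal categories, and denote them by $\Dd$.

Given mixed Hodge structures $P,Q$ and $e\in W_0\Hom(P_\CC,Q_\CC)$, let $E_e$ be $Q\oplus P$ with the direct sum weight filtration and the Hodge filtration $(1+e)^{-1}F$. Then $e\mapsto E_e$ induces an isomorphism
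\begin{equation}\label{carlson}
\frac{W_0\Hom(P_\CC,Q_\CC)}{W_0\Hom(P,Q)+F^0W_0\Hom(P_\CC,Q_\CC)}\cong\Ext^1_\MHS(P,Q),
\end{equation}
and $\Ext^n_\MHS=0$ for $n\geq2$ (\cite{Car}, \cite{Bei}; see \cite[Section 3.5]{PS}). As in any abelian category with vanishing $\Ext^2$ \cite[Section 1.6]{Kra}, graded mixed Hodge structures $V,V'$, seen as complexes with zero differential, satisfy
\begin{equation}\label{hereditary}
\Hom_\Dd(V,V')=\prod_n\Hom_\MHS(V^n,V'^{\,n})\times\prod_n\Ext^1_\MHS(V^n,V'^{\,n-1}).
\end{equation}
Two morphisms from the second factor compose to zero, since their composite has components in $\Ext^2$.

\subsection{Mapping cylinders}
The \textit{cylinder} of a chain map $f:X\to Y$ is
\[ \Cyl(f)=Y\oplus X[1]\oplus X,\qquad d(y,\xi,x)=(dy+f\xi,\,-d\xi,\,dx-\xi). \]
Let $j:Y\to\Cyl(f)$ and $i:X\to\Cyl(f)$ be the inclusions of the outer summands. The chain map $r(y,\xi,x)=y+fx$ satisfies
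\begin{equation}\label{retract}
ri=f,\qquad rj=1,\qquad 1-jr=d\sigma+\sigma d,\quad\text{where }\sigma(y,\xi,x)=(0,-x,0).
\end{equation}
A \textit{square} $(a,b,h)$ from $f$ to $f':X'\to Y'$ consists of chain maps $a:X\to X'$, $b:Y\to Y'$ and a map $h:X\to Y'$ of degree $-1$ with
\[ bf-f'a=dh+hd. \]
It induces the chain map
\[ \Cyl(f)\to\Cyl(f'),\qquad (y,\xi,x)\mapsto(by+h\xi,\,a\xi,\,ax). \]
If squares are composed by $(a',b',h')(a,b,h)=(a'a,\,b'b,\,b'h+h'a)$, then $\Cyl$ is a functor, and $i$ and $j$ are natural.

\begin{defi}
A \textit{ho-morphism} $f:X\rightsquigarrow Y$ of mixed Hodge complexes consists of a filtered chain map $f_v:X_v\to Y_v$ for each vertex $v$, and a $W$-preserving square $(\varphi_u,\varphi_u,f_u)$ from $f_v$ to $f_w$ for each arrow $u:v\to w$.
\end{defi}

The cylinders of the $f_v$, with the direct sum filtrations, then form a zig-zag $\Cyl(f)$, and $i$ and $j$ commute strictly with the comparison maps. By \eqref{retract}, $j$ is a filtered homotopy equivalence at each vertex. So $\Cyl(f)$ inherits the axioms of a mixed Hodge complex from $Y$, and $j$ is a quasi-isomorphism. We set
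\[ [f]:=j^{-1}i\in\Hom_\Dd(X,Y). \]

\begin{lemm}\label{natural}
Let $f:X\rightsquigarrow Y$ and $f':X'\rightsquigarrow Y'$ be ho-morphisms.
\begin{enumerate}
\item If $f_u=0$ for all arrows $u$, so that $f$ is a morphism in $\MHC$, then $[f]=f$.
\item Let $a:X\to X'$ and $b:Y\to Y'$ be morphisms in $\MHC$. Suppose given filtered squares $(a_v,b_v,h_v)$ from $f_v$ to $f'_v$ which commute with the squares attached to the arrows. Then $b[f]=[f']a$.
\end{enumerate}
\end{lemm}
\begin{proof}
In case (1), $r$ is a morphism in $\MHC$, so $j^{-1}i=ri=f$. In case (2), the squares induce a morphism $c:\Cyl(f)\to\Cyl(f')$ with $ci=ia$ and $cj=jb$. Hence $bj^{-1}i=j^{-1}ci=j^{-1}ia$.
\end{proof}

\subsection{Morphisms of graded mixed Hodge structures}
For graded mixed Hodge structures $V,V'$, let $N=N(V,V')$ be the space of $W$-preserving maps $V_\CC\to V'_\CC$ of degree $-1$. Let $N_\Bbbk$ consist of those defined over $\Bbbk$, and $N_F$ of those preserving $F$. We write $e\equiv e'$ if $e-e'\in N_\Bbbk+N_F$.

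A morphism $a:V\to V'$ of graded mixed Hodge structures and an element $e\in N$ define a ho-morphism: put $a$ at every vertex, $e$ on the first arrow and $0$ on the other arrows. Denote the resulting morphism of $\Dd$ by $[a,e]$. By Lemma \ref{natural}(1), $[a,0]=a$.

\begin{prop}\label{calculus}
Every morphism $V\to V'$ in $\Dd$ has the form $[a,e]$, and $[a,e]=[a',e']$ if and only if $a=a'$ and $e\equiv e'$. Moreover,
\[ [a',e'][a,e]=[a'a,\ a'e+e'a],\qquad [a,e]\otimes[a',e']=[a\otimes a',\ a\otimes e'+e\otimes a']. \]
\end{prop}
\begin{proof}
For a morphism $b$ of graded mixed Hodge structures, Lemma \ref{natural}(2) with $h_v=0$ gives
\begin{equation}\label{strict}
b[a,e]=[ba,be],\qquad [a,e]b=[ab,eb].
\end{equation}
Precomposing $[(a,a'),(e,e')]:V\oplus V\to V'$ with the two inclusions and with their sum, we get $[a,e]+[a',e']=[a+a',e+e']$. In particular, $[a,e]=a+[0,e]$.

Let $e^n$ be the restriction of $e$ to $V^n_\CC$. The cylinder defining $[0,e]$ has first comparison map $1+e$. Transporting $F$ along it identifies the cylinder with the direct sum of the complexes
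\[ E_{e^n}\xrightarrow{\ -\mathrm{pr}\ }V^n\qquad\text{in degrees } n-1,\ n. \]
Here $i$ is the inclusion of $V^n$ and $j$ is the inclusion of $V'^{\,n-1}\subset E_{e^n}$. Up to sign, this is the roof representing the extension $E_{e^n}$. Thus $[0,e]$ is the element of the second factor of \eqref{hereditary} with components $\pm[E_{e^n}]$, and the first assertion follows from \eqref{carlson}. It also follows that $[0,e'][0,e]=0$. Together with additivity and \eqref{strict}, this gives the composition formula.

Finally, cylinders commute with tensoring by a graded mixed Hodge structure $T$; when $T$ is on the left, the identification multiplies $t\otimes\xi$ by $(-1)^{|t|}$. Hence $[a,e]\otimes1=[a\otimes1,e\otimes1]$ and $1\otimes[a',e']=[1\otimes a',1\otimes e']$. Composing these gives the tensor formula.
\end{proof}

\section{Mixed Hodge diagrams}\label{mhd}

We now apply the cylinder construction to products, and then recall how $\theta_3$ is defined. Signs for $\infty$-morphisms are those of \cite{Kel}.

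\subsection{The product of a $C_\infty$-mixed Hodge diagram}
A \textit{$C_\infty$-mixed Hodge diagram} is a mixed Hodge complex with a filtered $C_\infty$-structure $(m_n)_{n\geq2}$ at each vertex, and with an extension of each $\varphi_u$ to a $W$-preserving $\infty$-morphism. An \textit{$\infty$-morphism} $g$ of such diagrams is a family of filtered $\infty$-morphisms, one at each vertex, commuting with those on the arrows. It is an \textit{$\infty$-quasi-isomorphism} if its linear part $g_1$ is a quasi-isomorphism. A \textit{mixed Hodge diagram}, that is, a commutative algebra in $\MHC$, is the case in which all higher operations and higher comparison maps vanish.

\begin{prop}\label{product}
Every $C_\infty$-mixed Hodge diagram $M$ has a product $\mu_M:M\otimes M\to M$ in $\Dd$, which is the given product if $M$ is a mixed Hodge diagram. Every $\infty$-morphism $g:M\to M'$ satisfies $g_1\mu_M=\mu_{M'}(g_1\otimes g_1)$.
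\end{prop}
\begin{proof}
For $\infty$-morphisms of $C_\infty$-algebras, the defining relation and the composition law read, in arity two,
\[ g_1m_2-m_2(g_1\otimes g_1)=dg_2+g_2d,\qquad (g'g)_2=g'_1g_2+g'_2(g_1\otimes g_1). \]
These say that $(g_1\otimes g_1,g_1,g_2)$ is a square between the chain maps $m_2$, and that composites go to composites. Hence the maps $m_2$ at the vertices of $M$, with the arity two components of the $\infty$-morphisms on the arrows, form a ho-morphism $M\otimes M\rightsquigarrow M$. Let $\mu_M$ be its class. The two assertions are parts (1) and (2) of Lemma \ref{natural}.
\end{proof}

\subsection{The first obstruction}
Let $A$ be a mixed Hodge diagram, with cohomology $H$ and cup product $\mu$. Let $C^n\subset N(H^{\otimes n},H)$ be the space of maps vanishing on signed shuffles, and put $C^n_\Bbbk=C^n\cap N_\Bbbk$ and $C^n_F=C^n\cap N_F$. Thus $C^1=N(H,H)$, and $C^2$ consists of the graded symmetric maps. These spaces form complexes under the Hochschild differential $\delta$, which on $C^1$ is
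\[ \delta h=\mu(1\otimes h)-h\mu+\mu(h\otimes1). \]
The group $\mathrm{Harr}^{n,-1}_{\mathrm{DB}}(H)$ is the $n$-th cohomology of the cone
\[ C^n_\Bbbk\oplus C^n_F\oplus C^{n-1},\qquad \partial(x,y,z)=(\delta x,\ \delta y,\ x-y-\delta z). \]

A \textit{minimal model} of $A$ is a $C_\infty$-mixed Hodge diagram, joined to $A$ by a zig-zag of $\infty$-quasi-isomorphisms, of the following form. Its underlying mixed Hodge complex is $H$, with $m_2=\mu$, and all arrows but the first carry the identity. So it consists of $C_\infty$-structures $m^\Bbbk$ on $H$ and $m^\CC$ on $H_\CC$, and an $\infty$-morphism $\hat\varphi$ between them with $\hat\varphi_1=1$.

\begin{defi}[\cite{MHF}; see {\cite[Section 4.3]{Prod}}]
The \textit{first obstruction} $\theta_3\in\mathrm{Harr}^{3,-1}_{\mathrm{DB}}(H)$ is the class of the cocycle $(m_3^\Bbbk,m_3^\CC,\hat\varphi_2)$ of a minimal model of $A$.
\end{defi}

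Minimal models are obtained in \cite{MHF} by homotopy transfer; once the differentials are zero, the comparison $\infty$-morphisms are invertible and can be composed into one. This is part of the definition of $\theta_3$. The argument below applies to whichever minimal model is used.

\section{Formality in the derived category}\label{formality}

We first prove a criterion valid without any purity hypothesis, and then deduce the main theorem.

\begin{theo}\label{criterion}
Let $A$ be a mixed Hodge diagram with cohomology $H$ and minimal model $(m^\Bbbk,m^\CC,\hat\varphi)$. The following are equivalent:
\begin{enumerate}
\item $A\cong H$ in $\CAlg(D(\MHS))$.
\item $\hat\varphi_2\equiv\delta h$ for some $h\in C^1$.
\item $\theta_3$ is represented by a cocycle $(c,c,0)$, where $c:H^{\otimes3}\to H$ is a morphism of mixed Hodge structures of degree $-1$.
\end{enumerate}
\end{theo}
\begin{proof}
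$(1)\Leftrightarrow(2)$. An isomorphism that respects products also respects units, since units are unique, so we need only consider products. By construction, the product of the minimal model is $[\mu,\hat\varphi_2]$. Applying Proposition \ref{product} along the zig-zag gives
\[ (A,\mu_A)\cong(H,[\mu,\hat\varphi_2]). \]
So (1) says that there is an isomorphism $[a,h]$ from $(H,[\mu,\hat\varphi_2])$ to $(H,[\mu,0])$. By Proposition \ref{calculus}, $a$ is then an automorphism of the algebra $(H,\mu)$, and after composing with $a^{-1}$ we may take $a=1$. Every $[1,h]$ is invertible, with inverse $[1,-h]$, and
\[ [1,h][\mu,\hat\varphi_2]=[\mu,\ \hat\varphi_2+h\mu],\qquad [\mu,0]\big([1,h]\otimes[1,h]\big)=[\mu,\ \mu(1\otimes h+h\otimes1)]. \]
These two morphisms agree exactly when $\hat\varphi_2\equiv\delta h$.

$(2)\Rightarrow(3)$. Write $\hat\varphi_2-\delta h=x-y$ with $x\in N_\Bbbk$ and $y\in N_F$. The left side is graded symmetric, so after symmetrizing we may take $x\in C^2_\Bbbk$ and $y\in C^2_F$. Subtracting $\partial(x,y,-h)$ from $(m_3^\Bbbk,m_3^\CC,\hat\varphi_2)$ leaves a cocycle $(c,c',0)$. The cocycle condition gives $c=c'$. This map is defined over $\Bbbk$ and preserves $W$ and $F$, as required.

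$(3)\Rightarrow(2)$. If $(m_3^\Bbbk,m_3^\CC,\hat\varphi_2)=(c,c,0)+\partial(x,y,-h)$, then $\hat\varphi_2=x-y+\delta h\equiv\delta h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta_3=0$, then (3) holds with $c=0$, and so (1) holds. Conversely, assume (1) and let $c$ be as in (3). If $H$ is pure, then $c$ maps $(H^{\otimes3})^n$, which is pure of weight $n$, to $H^{n-1}$, which is pure of weight $n-1$. Hence $c=0$ and $\theta_3=0$.
\end{proof}

\begin{exam}
The converse fails without purity. Let $A=\Lambda(x,y,z)$, with generators of degree $1$, $dx=dy=0$ and $dz=xy$, and give all of $A$ Hodge type $(0,0)$. Homotopy transfer over $\Bbbk$ gives a minimal model with $\hat\varphi$ the identity, so $A\cong H$ in $\CAlg(D(\MHS))$. All products of classes of degree $1$ vanish, so every coboundary vanishes on $(H^1)^{\otimes3}$. But $m_3^\Bbbk(x,x,y)$ is, up to sign, the Massey product $[xz]\neq0$. Hence $\theta_3\neq0$.
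\end{exam}

\end{document}
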